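# When can marginal filtering be ignored? Sharp theory for copula pseudo-likelihood estimation based on residuals

Claude

*Autonomous unpublished manuscript*

**Abstract.** A copula parameter is usually estimated after the margins have been filtered by regression or time series models, and inference proceeds as if the residuals were the true errors. This paper studies when that is justified and what happens otherwise. We show that the pseudo-likelihood estimators based on residuals and on errors differ, to leading order, by an explicit functional that is of second order in the displacement of the ranks. Three results follow.

- For usual error distributions, the estimators are equivalent for arbitrary learning methods whose error is $o_P(n^{-1/4})$, up to logarithms. No sample splitting, entropy bound or mixing condition is needed.
- For parametric time series filters, equivalence holds under a simple endpoint condition on the error densities.
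- For the Clayton and Gumbel families this condition is sharp. If a density jumps at the tail dependent endpoint, the limit is non-Gaussian. If it has a pole, the rate is slower than $\sqrt n$. Both limits are given explicitly.

This settles three questions raised by Omelka, Hudecová and Neumeyer (2019).

## 1. Introduction

Consider a $d$-dimensional response that follows the model
$$Y_{ji}=\mu_{ji}+\sigma_{ji}\varepsilon_{ji},\qquad j=1,\dots,d,\quad i=1,\dots,n. \tag{1}$$
The locations and scales may depend on covariates and on the past. The error vectors are i.i.d., with unknown margins and a copula from a parametric family. Multivariate regression, vector autoregression and ARMA–GARCH models are all of this form.

The copula parameter $\alpha$ is commonly estimated by applying the maximum pseudo-likelihood method of Genest, Ghoudi and Rivest (1995) to the residuals. Write $\widehat\alpha_n$ for this estimator and $\widetilde\alpha_n$ for its infeasible version based on the errors. The usual standard errors rest on the *oracle property*
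$$\sqrt n\,(\widehat\alpha_n-\widetilde\alpha_n)=o_P(1). \tag{2}$$

Property (2) was put forward by Chen and Fan (2006) and studied for GARCH models by Chan et al. (2009). Omelka, Hudecová and Neumeyer (2019), henceforth OHN, pointed to gaps in these arguments and proved (2) for i.i.d. parametric regression. Zhao, Gijbels and Van Keilegom (2020, 2022) treated linear, semiparametric and nonparametric regression through weighted residual empirical processes. Chen, Huang and Yi (2021) treated GARCH filters estimated by sieves. Neumeyer, Omelka and Hudecová (2019) covered nonparametric time series, but only for bounded scores. Parallel results for the empirical copula are due to Gijbels, Omelka and Veraverbeke (2015), Côté, Genest and Omelka (2019) and Neumeyer and Omelka (2023).

These works give sufficient conditions. The simulations of OHN indicate that (2) can fail badly, but to our knowledge no limit theory covers that case. OHN left three questions open.

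1. Under what assumptions does the claim of Chen and Fan hold for time series?
2. Does it fail, as they conjecture, for innovations such as the exponential, whose density jumps?
3. Does the Gaussian copula, whose density is unbounded, nevertheless tolerate such jumps?

We answer all three from one expansion (Theorem 1). Theorem 2 deals with arbitrary learning methods and Theorem 3 with parametric time series filters. Theorem 4 gives the limit when (2) fails. Suppose that one error density behaves like $x^{\gamma-1}$ at distance $x$ from its lower endpoint, and that the first step is a non-degenerate $\sqrt n$-consistent fit. Then the outcome is as follows.

| Copula | Property (2) |
|---|---|
| Frank, Plackett, Ali–Mikhail–Haq | holds if $\gamma>1/3$ |
| Gaussian with nonzero correlation | holds if and only if $\gamma\ge1$ |
| Clayton ($\alpha\ge1/2$), survival Gumbel | holds if and only if $\gamma>1$; for $\gamma\le1$ the rate is $n^{\gamma/2}$ and the limit is non-Gaussian |

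The proofs do not expand the empirical distribution function of the residuals. They use the fact that the residual ranks are a permutation of the true ranks. An additive function can therefore be removed from the score at no cost, and the remainder is conditionally centred to first order.

Several ingredients come from earlier work. Conditioning on one coordinate was used by Hoff, Niu and Wellner (2014) for quadratic forms in normal scores, and by Shah and Peters (2020) to avoid sample splitting. The link between orthogonal scores and the rate $n^{-1/4}$ is familiar from Chernozhukov et al. (2018). That sorting is a contraction is classical; see Chernozhukov, Fernández-Val and Galichon (2009).

Section 2 states the assumptions and results. Section 3 compares the new limit with the simulations of OHN, and Section 4 concludes. The proofs are in the appendices.

## 2. Main results

Let $(\mathcal F_i)$ be a filtration. The i.i.d. vectors $\varepsilon_i=(\varepsilon_{1i},\dots,\varepsilon_{di})$ are $\mathcal F_i$-measurable and independent of $\mathcal F_{i-1}$. They have continuous margins $F_j$ and copula $C$. The variables $\mu_{ji}$ and $\sigma_{ji}>0$ are *predictable*, that is, $\mathcal F_{i-1}$-measurable. The letter $K$ denotes finite constants that may change from line to line.

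Put $U_{ji}=F_j(\varepsilon_{ji})$. Let $(n+1)\widehat U_{ji}$ and $(n+1)\widetilde U_{ji}$ be the ranks of the residual $\widehat\varepsilon_{ji}$ and of the error $\varepsilon_{ji}$ within coordinate $j$, with ties broken by index. For a family of copula densities $c(u;a)$ with score $\psi(u;a)=\partial\log c(u;a)/\partial a$, the estimators solve
$$\sum_{i=1}^n\psi(\widehat U_i;\widehat\alpha_n)=0,\qquad \sum_{i=1}^n\psi(\widetilde U_i;\widetilde\alpha_n)=0. \tag{3}$$

Displacements of ranks are measured on a *scale*. This is a continuously differentiable function $\Lambda$ on $(0,1)$ with
$$0<\Lambda'(u)\le K/\{u(1-u)\}.$$
The copula family determines which scale is appropriate (Section 2.3). We apply $\Lambda$ coordinatewise and write $V_i=\Lambda(U_i)$, $\widehat V_i=\Lambda(\widehat U_i)$, $\widetilde V_i=\Lambda(\widetilde U_i)$ and
$$\Delta_{ji}=\widehat V_{ji}-V_{ji},\qquad D_{jn}=\frac1n\sum_{i=1}^n\Delta_{ji}^2,\qquad D_n=\sum_{j=1}^dD_{jn}.$$

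### 2.1 Regularity assumptions on the marginal distributions

Theorems 3 and 4 concern margins with a density $f_j$ and a finite absolute moment of some positive order. Put
$$g_j(u)=f_j\big(F_j^{-1}(u)\big)\sqrt{1+F_j^{-1}(u)^2}.$$

**Definition.** Margin $j$ is *regular* if one of the following holds.

- (a) The function $g_j$ is bounded, and $u(1-u)\Lambda'(u)g_j(u)\to0$ as $u\to0$ and as $u\to1$.
- (b) The derivative $\Lambda'$ is bounded, and $\int_0^1g_j(u)^{1/2}du<\infty$.

Margin $j$ has a *boundary of order* $\gamma\in(0,1]$ if its support has a finite lower endpoint $l_j$ with
$$f_j(l_j+x)\sim\lambda_j\gamma x^{\gamma-1}\quad(x\downarrow0),\qquad\lambda_j>0,$$
the function $g_j$ is bounded on $[\delta,1)$ for every $\delta>0$, and the limit in (a) holds as $u\to1$.

**Remark 1.** For unbounded scores, OHN require $g_j(u)\le K\{u(1-u)\}^\beta$ with $\beta>0$, together with continuity, monotone tails and a doubling condition. Condition (a) needs none of these. The exponential distribution has a boundary of order $1$, and the $\chi_1^2$ distribution has one of order $1/2$.

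### 2.2 Regularity assumptions on the first step

**Assumption (S).** For each $j$, one of the following holds.

- (S1) There is a $\sigma$-field $\mathcal X$, independent of $(\varepsilon_i)_{i\ge1}$, such that $\widehat\varepsilon_{j1},\dots,\widehat\varepsilon_{jn}$ are measurable with respect to $\mathcal X$ and $\varepsilon_{j1},\dots,\varepsilon_{jn}$.
- (S2) The residuals are $\widehat\varepsilon_{ji}=\{\varepsilon_{ji}-A_i(\widehat t)\}/B_i(\widehat t)$. Here $A_i$ and $B_i>0$ are predictable random functions, possibly depending on $n$, on a non-random ball $\mathcal T_n$ of fixed dimension and radius at most one. The random vector $\widehat t$ is arbitrary. With probability tending to one, $\widehat t\in\mathcal T_n$, and $|A_i|$, $B_i$, $1/B_i$ and the Lipschitz constants of $A_i$ and $B_i$ are at most $n^K$ for all $i\le n$. Finally, $F_j$ is Hölder continuous and has a finite absolute moment of some positive order.

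Condition (S1) covers any method that fits each response from exogenous covariates and its own observations, including its own past. Condition (S2) covers parametric filters that use the past of all series. With $A_i,B_i$ free of $t$, it also covers any forecasting method trained sequentially on that past.

For parametric filters we use the following condition.

**Assumption (ms).** The residuals are $\widehat\varepsilon_{ji}=\{Y_{ji}-m_{ji}(\widehat\theta_j)\}/s_{ji}(\widehat\theta_j)$, where $Z_{jn}=\sqrt n(\widehat\theta_j-\theta_j)=O_P(1)$. The functions $m_{ji}$ and $s_{ji}>0$ are predictable and differentiable on a fixed ball around $\theta_j$. On this ball
$$\|m'_{ji}/s_{ji}\|\le M_i,\qquad\|s'_{ji}/s_{ji}\|\le M_i,$$
with predictable $M_i\ge1$ and $\sup_i\mathsf EM_i^2<\infty$. Moreover, almost surely,
$$\zeta_{ji}:=|m_{ji}(\theta_j)-\mu_{ji}|/\sigma_{ji}+|\log\{s_{ji}(\theta_j)/\sigma_{ji}\}|=O(i^{-3}).$$

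The last condition allows for starting values in ARMA and GARCH recursions. Write $Z_n=(Z_{1n},\dots,Z_{dn})$, and let $\mathcal B$ be the set of margins that are not regular. For $j\in\mathcal B$ put
$$W_{ji}(t)=\frac{m'_{ji}(t)+l_js'_{ji}(t)}{s_{ji}(t)},\qquad W_{ji}=W_{ji}(\theta_j),\qquad W_i=(W_{ji})_{j\in\mathcal B}.$$

**Assumption (W).** Every $j\in\mathcal B$ has a boundary of the same order $\gamma$. The empirical distribution of $(W_i)_{i\le n}$ converges weakly, in probability, to the law $P_W$ of a vector $W=(W_j)_{j\in\mathcal B}$. For all $\epsilon>0$ and $j\in\mathcal B$,
$$\lim_{\delta\to0}\limsup_{n}\frac1n\sum_{i=1}^n\mathsf P\Big(\sup_{\|t-\theta_j\|\le\delta}\|W_{ji}(t)-W_{ji}\|>\epsilon\Big)=0.$$

In a stationary vector autoregression with finite variances, $W_{ji}$ is the vector of regressors, and the convergence in (W) is the ergodic theorem.

### 2.3 Regularity assumptions about the copula family

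Put $\varphi(v)=\psi(\Lambda^{-1}(v);\alpha)$ and $\varphi^{(j)}=\partial\varphi/\partial v_j$. Let $U$ and $V$ denote generic copies of $U_i$ and $V_i$.

**Assumptions C.**

- **C1.** For $a$ near $\alpha$, the derivative $\partial\psi(u;a)/\partial a^\top$ is continuous in $(u,a)$ and bounded by $K\sum_j\{u_j(1-u_j)\}^{-\beta}$ for some $\beta<1$. Further, $\mathsf E\psi(U;\alpha)=0$, and $I=-\mathsf E\,\partial\psi(U;\alpha)/\partial a^\top$ is nonsingular.
- **C2.** The functions $\varphi^{(j)}$ and $k_j(v)=\mathsf E[\varphi^{(j)}(V)\mid V_j=v]$ are Lipschitz. Each component $\xi$ of $\varphi^{(j)}(V)-k_j(V_j)$ satisfies $\mathsf E[e^{t\xi}\mid V_j]\le e^{Kt^2}$ for all real $t$.

These assumptions do not require $C$ to belong to the fitted family. The next one describes lower tail dependence and is used only in Theorem 4.

**Assumption (T).** As $t\downarrow0$, we have $t\Lambda'(t)\to1$, each $k_j(\Lambda(t))$ has a finite limit, and for all $u\in(0,\infty)^d$
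$$C(tu)/t\to\nu((0,u]),\qquad\varphi^{(j)}(\Lambda(tu))\to J_j(\log u).$$
Here the $J_j$ are finite, and $\nu$ is a measure on $(0,\infty)^d$ whose one-dimensional margins are Lebesgue measure.

**Proposition 1.** *Let one of the families below be correctly specified, with an interior parameter and nonsingular Fisher information. For the Gaussian and Student families, let the correlation matrix be positive definite and smooth in $a$. Then Assumptions C hold with the scale shown. Assumption (T) holds for the bivariate Clayton and survival Gumbel families.*

| Family | $\Lambda(u)$ | Margin $j$ is regular if |
|---|---|---|
| Frank, Plackett, Ali–Mikhail–Haq ($d=2$) | $u$ | $\int g_j^{1/2}<\infty$ |
| Gaussian | $\Phi^{-1}(u)$ | $g_j$ is bounded |
| Clayton ($\alpha>0$) | $\log u$ | $g_j$ is bounded, $g_j(0+)=0$ |
| Gumbel, survival Gumbel ($d=2$) | $\operatorname{logit}u$ | $g_j$ is bounded, $g_j(0+)=g_j(1-)=0$ |
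| Student, $\nu_0$ degrees of freedom fixed | $\operatorname{arsinh}t_{\nu_0}^{-1}(u)$ | as for Gumbel |

### 2.4 Main results

Define the reduced score and its Taylor remainder by
$$\varphi_0(v)=\varphi(v)-\sum_{j=1}^d\int_{\Lambda(1/2)}^{v_j}k_j(x)\,dx,$$
$$Q(v,\widehat v)=\varphi_0(\widehat v)-\varphi_0(v)-\sum_{j=1}^d\varphi_0^{(j)}(v)(\widehat v_j-v_j).$$
By C2, $\|Q(v,\widehat v)\|\le K\|\widehat v-v\|^2$.

**Theorem 1.** *Suppose that Assumptions C and (S) hold and that $D_n=o_P(1)$. Then, with probability tending to one, each equation in (3) has a unique root in a fixed neighbourhood of $\alpha$. These roots satisfy*
$$\sqrt n(\widetilde\alpha_n-\alpha)=I^{-1}\frac1{\sqrt n}\sum_{i=1}^n\{\varphi_0(V_i)-\mathsf E\varphi_0(V)\}+o_P(1),$$
$$\widehat\alpha_n-\widetilde\alpha_n=I^{-1}\frac1n\sum_{i=1}^nQ(V_i,\widehat V_i)+o_P\big(n^{-1/2}+D_n\big). \tag{4}$$
*In particular, (2) holds if $D_n=o_P(n^{-1/2})$.*

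The first display is the classical expansion of Genest et al. (1995). The new statement is (4). For the bivariate Gaussian copula with correlation $\alpha$, its summands are
$$I^{-1}Q(V_i,\widehat V_i)=\Delta_{1i}\Delta_{2i}-\tfrac\alpha2(\Delta_{1i}^2+\Delta_{2i}^2). \tag{5}$$

The next theorem needs only the in-sample mean squared error of the first step.

**Theorem 2.** *Suppose that Assumptions C and (S) hold and that each $F_j$ has a density. Let $h_0$ be the identity or $\operatorname{arsinh}$, and put*
$$r_{jn}^2=\frac1n\sum_{i=1}^n\{h_0(\widehat\varepsilon_{ji})-h_0(\varepsilon_{ji})\}^2,\qquad L_{jn}=\sup_{1/n\le F_j(x)\le1-1/n}\frac{\Lambda'(F_j(x))f_j(x)}{h_0'(x)}.$$
*If $L_{jn}r_{jn}=o_P(n^{-1/4})$ for all $j$, then (2) holds.*

**Remark 2.** With $h_0$ the identity, $L_{jn}$ is bounded for Student, logistic and Laplace errors, and is $O(\sqrt{\log n})$ for normal errors. With $h_0=\operatorname{arsinh}$, which suits volatility models, it is $O(\log n)$ in all four cases. For instance, least squares with $q_n$ exogenous regressors and centred errors of finite variance has $r_{jn}^2=O_P(q_n/n)$ for every design. So $q_n=o(\sqrt n)$ suffices when $L_{jn}$ is bounded.

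The exponent $1/4$ cannot be improved. Take standard bivariate normal errors with correlation $\alpha\ne0$. Let $\widehat\varepsilon_{2i}=\varepsilon_{2i}$ and $\widehat\varepsilon_{1i}=\varepsilon_{1i}+n^{-1/4}X_i$, with independent standard normal $X_i$. Lemma 1(i) below, applied to the normal sample $(\widehat\varepsilon_{1i})$, gives $\sqrt nD_{1n}\to1$ in probability. Hence $\sqrt n(\widehat\alpha_n-\widetilde\alpha_n)\to-\alpha/2$ by (5).

The following theorem answers the first and third questions of the introduction.

**Theorem 3.** *Suppose that Assumptions C and (ms) hold and that all margins are regular. Then (2) holds.*

It remains to describe what happens otherwise. For $j\in\mathcal B$ put
$$H_j(u_j,w_j,z_j)=\mathsf E\Big[\big\{u_j^{1/\gamma}+\lambda_j^{1/\gamma}z_j^\top(W_j-w_j)\big\}_+^{\gamma}\Big],$$
and for $j\notin\mathcal B$ put $H_j=u_j$. The map $H=(H_1,\dots,H_d)$ describes how filtering reshuffles the ranks near the boundary. With $y=\log u$ and $s=\log\widehat u-\log u$, define
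$$Q_\infty(u,\widehat u)=\sum_{j=1}^ds_j\int_0^1\{J_j(y+rs)-J_j(y)\}\,dr,$$
$$b(z)=\iint Q_\infty\big(u,H(u,w,z)\big)\,\nu(du)\,P_W(dw).$$

**Theorem 4.** *Suppose that Assumptions C, (T), (ms) and (W) hold. Then $b$ is finite and continuous, $b(tz)=t^\gamma b(z)$ for $t>0$, and*
$$n^{\gamma/2}(\widehat\alpha_n-\widetilde\alpha_n)=I^{-1}b(Z_n)+o_P(1).$$

Suppose that $\big(\sqrt n(\widetilde\alpha_n-\alpha),Z_n\big)$ converges in distribution to $(\mathcal N,Z)$. For $\gamma=1$ the theorem gives
$$\sqrt n(\widehat\alpha_n-\alpha)\xrightarrow{d}\mathcal N+I^{-1}b(Z).$$
For $\gamma<1$ it gives $n^{\gamma/2}(\widehat\alpha_n-\alpha)\xrightarrow{d}I^{-1}b(Z)$, so the first step dominates the sampling error. The next corollary shows that the extra term does not vanish.

**Corollary 1.** *Let $d=2$, let the copula family be correctly specified, and let (ms) and (W) hold. Suppose that $Z_n$ converges in distribution to a vector with a positive density, and that no $W_j$, $j\in\mathcal B$, is almost surely constant.*

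*(i) For the Clayton copula with $\alpha\ge1/2$ and the survival Gumbel copula with $\alpha>1$, property (2) holds if and only if both margins are regular. If exactly one margin is not regular, then $b(z)<0$ for almost every $z$.*

*(ii) For the Gaussian copula with $\alpha\ne0$ and a regular second margin, (2) holds if and only if the first margin is regular. Otherwise $\sqrt n|\widehat\alpha_n-\widetilde\alpha_n|\to\infty$ in probability.*

**Remark 3.** Part (i) proves the conjecture of OHN, for example for autoregressions with exponential innovations fitted by least squares. The ordinary Gumbel copula with a jump at the upper endpoint is covered by changing the sign of the data.

The bound $\alpha\ge1/2$ is exact for the sign of $b$. For each $\alpha<1/2$ there is a binary covariate for which $b$ takes positive values (Appendix C). Thus (2) can fail for every Clayton copula.

There is also an exception to the conjecture. In a pure scale model with $l_j=0$, such as a duration model with exponential innovations, we have $W_j=0$ and $b\equiv0$. So (2) holds there although the density jumps.

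## 3. Comparison with simulations

OHN simulated two linear regressions on a standard normal covariate $X$, fitted by least squares. The first error was normal. The second was exponential or uniform on $[-1,1]$.

For the Clayton copula this is Theorem 4 with $\gamma=1$, $\mathcal B=\{2\}$ and $W_2=(1,X)^\top$. By homogeneity and the symmetry of $X$, the function $b$ is a negative multiple of $\lambda_2$ times the absolute value of the slope coordinate of $z_2$. The slope estimator is asymptotically independent of $\widetilde\alpha_n$, because $X$ is centred and independent of the errors. Hence, for $\alpha\ge1/2$,
$$\sqrt n(\widehat\alpha_n-\alpha)\xrightarrow{d}\mathcal N-c_\alpha\,\lambda_2\,\mathrm{sd}(\varepsilon_2)\,|\mathcal N'|,$$
where $\mathcal N'$ is standard normal and independent of $\mathcal N$, and $c_\alpha>0$ depends only on $\alpha$.

This limit makes two predictions. First, $\lambda_2\,\mathrm{sd}(\varepsilon_2)$ equals $1$ for the exponential and $1/(2\sqrt3)\approx0.29$ for the uniform distribution, so the biases should be in this ratio. Second, the variance should exceed the oracle variance by $(\pi/2-1)$ times the squared bias.

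The table compares these predictions with Table 1 of OHN for $n=10\,000$, on the scale of Kendall's tau multiplied by 100. The only inputs are the exponential bias and the oracle standard deviations, $0.48$ and $0.28$.

| Kendall's tau | Margin | Bias, simulated | Bias, predicted | SD, simulated | SD, predicted |
|---|---|---|---|---|---|
| 0.50 | exponential | −0.80 | (input) | 0.75 | 0.77 |
| 0.50 | uniform | −0.22 | −0.23 | 0.51 | 0.51 |
| 0.75 | exponential | −1.57 | (input) | 1.14 | 1.22 |
| 0.75 | uniform | −0.44 | −0.45 | 0.41 | 0.44 |

The agreement is close. The limit also explains why OHN found exponential margins much more harmful than uniform ones.

## 4. Conclusions and further discussion

Under the assumptions above, filtering affects the pseudo-likelihood estimator only at second order. With well-behaved margins, a mean squared error of order $o_P(n^{-1/2})$, up to logarithms, is all that is needed from the first step.

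Failure at the parametric rate comes from a thin layer at the edge of the support. About $n^{1-\gamma/2}$ ranks are reshuffled there. Under tail dependence, each of them changes the score by an amount of order one.

Some questions remain. Necessity is proved only for the families in Corollary 1 and for boundaries of power type. Assumption (S) does not cover unrestricted in-sample learning from the lags of the other series. Finally, the conditional copula is assumed constant, which is what makes the removal of the additive part of the score free.

## Appendix A. Proofs of the main results

When one coordinate is considered, the index $j$ is dropped.

### A.1 Some results on ranks calculated from residuals

For $0<\tau,\tau'\le1/4$ define the truncated scale
$$T(u)=\Lambda\big(\min\{\max\{u,\tau\},1-\tau'\}\big),\qquad u\in[0,1].$$
If $\Lambda'$ is bounded, we also allow $\tau=\tau'=0$.

**Lemma 1.** *For arbitrary residuals the following hold.*

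*(i) $\mathsf E\sum_i(\widetilde V_i-V_i)^2\le K\log n$.*

*(ii)*
$$\frac1n\sum_i\{T(\widehat U_i)-T(U_i)\}^2\le\frac8n\sum_i\{T(F(\widehat\varepsilon_i))-T(F(\varepsilon_i))\}^2+\frac2n\sum_i(\widetilde V_i-V_i)^2.$$

*(iii) If one or both truncations are removed from the left-hand side of (ii), the result is at most three times that side plus a nonnegative term. The mean of this term is at most $K$ times the sum of the removed levels.*

*Proof.* (i) It suffices to take $\Lambda=\operatorname{logit}$. The logit of the $k$th uniform order statistic is the log-ratio of independent gamma variables with shapes $k$ and $n+1-k$. Its mean squared distance from $\operatorname{logit}\{k/(n+1)\}$ is at most $K\{1/k+1/(n+1-k)\}$. Sum over $k$.

(ii) The vector $T(\widehat U)$ is a permutation of $T(\widetilde U)$, and it is ordered in the same way as $T(F(\widehat\varepsilon))$. The rearrangement inequality gives, in the Euclidean norm of $\mathbb R^n$,
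$$\|T(\widehat U)-T(F(\widehat\varepsilon))\|\le\|T(\widetilde U)-T(F(\widehat\varepsilon))\|.$$
By the triangle inequality,
$$\|T(\widehat U)-T(U)\|\le2\|T(F(\widehat\varepsilon))-T(U)\|+\|T(\widetilde U)-T(U)\|.$$
The last norm is at most $\|\widetilde V-V\|$.

(iii) Truncation at $\tau$ changes $\Lambda(u)$ by at most $K\log_+(\tau/u)$. The mean of $\log_+^2(\tau/u)$ is at most $4\tau$, both under the uniform law and over the grid $\{k/(n+1)\}$. The upper end is symmetric. ∎

Put $\xi_{ji}=\varphi_0^{(j)}(V_i)=\varphi^{(j)}(V_i)-k_j(V_{ji})$.

**Lemma 2.** *If C2 and (S) hold and $D_n=o_P(1)$, then $n^{-1}\sum_i\xi_{ji}\Delta_{ji}=o_P(n^{-1/2}+D_n)$.*

*Proof.* We treat one component of $\xi_i$.

Under (S1), condition on $\mathcal X$ and $\varepsilon_{j1},\dots,\varepsilon_{jn}$. The $\Delta_i$ are then fixed, and the $\xi_i$ are independent and centred with bounded variances. The average is therefore $O_P\{(D_{jn}/n)^{1/2}\}=o_P(n^{-1/2})$. The same argument applies to $\widetilde V_i-V_i$. Under (S2) it thus remains to bound $\sum_i\xi_i(\widehat V_i-\widetilde V_i)$.

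*A finite family of thresholds.* Replace $(A_i,B_i)$ by $(0,1)$ whenever the polynomial bounds fail. This keeps predictability and changes nothing with probability tending to one. By the moment condition, all errors and residuals lie in $[-n^K,n^K]$ with probability tending to one, for a larger $K$.

We have $\widehat\varepsilon_i\le y$ if and only if $\varepsilon_i\le A_i(\widehat t)+B_i(\widehat t)y$. By Hölder continuity, choose a negative power $\delta$ of $n$ such that every interval of length $2\delta$ has $F$-mass at most $1/n$. A polynomially fine grid in $(t,y)$ gives a family $\mathcal S$ of $n^{O(1)}$ predictable sequences $\vartheta=(\vartheta_i)$ with the following property. For $t\in\mathcal T_n$ and $|y|\le n^K$, both the sequence $(A_i(t)+B_i(t)y)_i$ and the constant sequence $y$ are uniformly within $\delta$ of a member of $\mathcal S$.

*Three uniform bounds.* For $\vartheta\in\mathcal S$, the count $\#\{i:|\varepsilon_i-\vartheta_i|\le\delta\}$ has exponential moment at most $e^{e-1}$. So, with probability tending to one, all these counts are at most $K\log n$. By C2, also $\max_i|\xi_i|\le\log n$ with probability tending to one.

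For $\vartheta,\vartheta'\in\mathcal S$ put $c_i=\mathbf 1\{\varepsilon_i\le\vartheta'_i\}-\mathbf 1\{\varepsilon_i\le\vartheta_i\}$. This variable is measurable with respect to $\mathcal F_{i-1}$ and $\varepsilon_{ji}$. Hence $\exp(t\sum c_i\xi_i-Kt^2\sum|c_i|)$ has mean at most one. Take $t=\pm n^{-1/3}$ and use a union bound. With probability tending to one, for all pairs $\vartheta,\vartheta'$,
$$\Big|\sum_ic_i\xi_i\Big|\le Kn^{-1/3}\sum_i|c_i|+Kn^{1/3}\log n. \tag{A1}$$

*Integration over levels.* Write $\widehat V_i-\widetilde V_i=\int c_i(v)\,dv$, where
$$c_i(v)=\mathbf 1\{\widetilde V_i\le v\}-\mathbf 1\{\widehat V_i\le v\}.$$
The integrands vanish outside a fixed interval of length $O(\log n)$. For $v$ in this interval, the set $\{i:\widehat V_i\le v\}$ lies between $\{i:\widehat\varepsilon_i<y\}$ and $\{i:\widehat\varepsilon_i\le y\}$ for some order statistic $y$. It therefore differs from some set $\{i:\varepsilon_i\le\vartheta_i\}$, $\vartheta\in\mathcal S$, in at most $K\log n$ indices. The same is true of $\{i:\widetilde V_i\le v\}$.

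Thus (A1), with a larger $K$, holds for $c_i(v)$ simultaneously in $v$. Integrating and using Lemma 1(i), we obtain
$$\frac1n\Big|\sum_i\xi_i(\widehat V_i-\widetilde V_i)\Big|\le Kn^{-1/3}D_n^{1/2}+o_P(n^{-1/2}).$$
Finally, $n^{-1/3}D_n^{1/2}\le n^{-1/12}(n^{-1/2}+D_n)$. ∎

### A.2 Proofs of Theorems 1 and 2

*Proof of Theorem 1.* Put $\Psi_n(a)=n^{-1}\sum_i\psi(\widehat U_i;a)$.

The $j$th additive term of $\varphi-\varphi_0$, viewed as a function of $u_j$, has derivative bounded by $K(1+|\operatorname{logit}u_j|)/\{u_j(1-u_j)\}$. Its average over the grid $\{k/(n+1)\}$ therefore differs from its integral by $O(n^{-1}\log^2n)$. Each coordinate of the $\widehat U_i$ runs through this grid, and $\mathsf E\varphi(V)=0$. Hence
$$\Psi_n(\alpha)=\frac1n\sum_i\varphi_0(\widehat V_i)-\mathsf E\varphi_0(V)+O(n^{-1}\log^2n).$$
By the definition of $Q$ and Lemma 2,
$$\Psi_n(\alpha)=\frac1n\sum_i\{\varphi_0(V_i)-\mathsf E\varphi_0(V)\}+\frac1n\sum_iQ(V_i,\widehat V_i)+o_P(n^{-1/2}+D_n). \tag{A2}$$
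The function $\varphi_0$ grows at most quadratically and $V$ has all moments. So $\Psi_n(\alpha)=O_P(n^{-1/2}+D_n)$.

Next, $\Psi_n'(a)$ converges in probability to $\mathsf E\,\partial\psi(U;a)/\partial a^\top$, uniformly near $\alpha$. To see this, multiply $\partial\psi/\partial a^\top$ by a continuous cutoff that equals one on $[\delta,1-\delta]^d$ and has compact support in $(0,1)^d$. The cut part converges by uniform continuity, $D_n=o_P(1)$ and the uniform law of large numbers. The remaining part involves at most $2d\delta(n+1)$ indices. It is uniformly small as $\delta\to0$ by C1 and Hölder's inequality, because the grid averages of $\{u(1-u)\}^{-\beta'}$ are bounded for $\beta<\beta'<1$.

Consequently $a\mapsto a+I^{-1}\Psi_n(a)$ is, with probability tending to one, a contraction of a small fixed ball around $\alpha$ into itself. Its unique fixed point is consistent and satisfies $\widehat\alpha_n-\alpha=\{I^{-1}+o_P(1)\}\Psi_n(\alpha)$.

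The choice $\widehat\varepsilon_{ji}=\varepsilon_{ji}$ satisfies (S1) and has $D_n=O_P(n^{-1}\log n)$. Thus (A2) gives the expansion of $\widetilde\alpha_n$, and subtraction gives (4). ∎

*Proof of Theorem 2.* Take $\tau=\tau'=1/n$. Then $T\circ F_j\circ h_0^{-1}$ is $L_{jn}$-Lipschitz. Lemma 1 gives $D_{jn}\le24L_{jn}^2r_{jn}^2+O_P(n^{-1}\log n)$, and Theorem 1 applies. ∎

### A.3 Proof of Theorem 3

Put $h=\operatorname{arsinh}$ and $\eta_i=h(\varepsilon_i)$. Let $G$ and $\widetilde f$ be the distribution function and density of $\eta_i$, so that $g=\widetilde f\circ G^{-1}$. Put $u_n=n^{-\gamma/2}$.

Fix $N\ge1$. Let $E_n$ be the event that $\|Z_n\|\le N$ and $\zeta_{ji}\le1/n$ for all $j$ and all $n^{2/5}<i\le n$. Since $\liminf_n\mathsf P(E_n)\to1$ as $N\to\infty$, it suffices to argue on $E_n$. Constants may depend on $N$.

Let $e_i(t)=\{Y_i-m_i(t)\}/s_i(t)$. Then
$$e_i'(t)=-\{m_i'(t)+e_i(t)s_i'(t)\}/s_i(t), \tag{A3}$$
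so $\|(h\circ e_i)'\|\le2M_i$. Also $|h(e_i(\theta))-\eta_i|\le\zeta_i$. Hence on $E_n$, for $i>n^{2/5}$ and $\|t-\theta\|\le N/\sqrt n$,
$$|h(e_i(t))-\eta_i|\le\delta_i:=3NM_i/\sqrt n. \tag{A4}$$

**Lemma 3.** *Let (ms) hold, and let margin $j$ be regular or have a boundary of order $\gamma$. Then (S2) holds for this margin, and:*

*(i) in the regular case, $D_{jn}=o_P(n^{-1/2})$;*

*(ii) in the boundary case, $D_{jn}=O_P(u_n)$. Moreover, for each $L\ge1$ there are nonnegative variables $\Xi_n$ with $\limsup_n\mathsf E\,\Xi_n\le K/L$ such that, on $E_n$,*
$$\frac1{nu_n}\sum_i\{\Lambda(\widehat U_i\vee Lu_n)-\Lambda(U_i\vee Lu_n)\}^2\le\Xi_n.$$

*Proof.* Let $\mathcal T_n$ be the ball of radius $(n^{-1}\log n)^{1/2}$ around $\theta$. Put $A_i=(m_i-\mu_i)/\sigma_i$ and $B_i=s_i/\sigma_i$. With probability tending to one, $\max_{i\le n}M_i\le(n\log n)^{1/2}$. Then $|\log B_i|\le\zeta_i+\log n$ on $\mathcal T_n$, and $\|A_i'\|,\|B_i'\|\le M_iB_i$. The function $G$, and hence $F$, is Hölder continuous in all cases. This gives (S2).

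Put $\phi=T\circ G$ and $\Omega(\delta)=\mathsf E\{\phi(\eta+\delta)-\phi(\eta-\delta)\}^2$. All truncation levels used below are at least $1/n$, unless $\Lambda$ is bounded. Since $\delta_i$ is independent of $\eta_i$, Lemma 1 and (A4) bound $n^{-1}\sum_i\{T(\widehat U_i)-T(U_i)\}^2$ on $E_n$ by a variable with mean at most
$$\frac8n\sum_i\mathsf E\,\Omega(\delta_i)+Kn^{-3/5}\log^2n. \tag{A5}$$
The last term accounts for the first $n^{2/5}$ indices and for Lemma 1(i). By the Cauchy–Schwarz inequality and Fubini's theorem,
$$\Omega(\delta)\le2\delta\int\phi'(y)^2\,\mathsf P(|\eta-y|\le\delta)\,dy. \tag{A6}$$

*Regular case (a).* Here $\widetilde f$ is bounded. With $\tau'=\tau$, (A6) gives
$$\Omega(\delta)\le K\delta^2\int_\tau^{1-\tau}\Lambda'(u)^2g(u)\,du.$$
The integrand is $o(\{u(1-u)\}^{-2})$ at both ends, so the integral is $o(1/\tau)$. Take $\tau=\epsilon n^{-1/2}$. As $\mathsf E\delta_i^2\le K/n$, (A5) is $o(n^{-1/2})$. Removing the truncation adds a term with mean at most $K\epsilon n^{-1/2}$. Let $\epsilon\to0$.

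*Regular case (b).* Take $\tau=\tau'=0$. Here $\widetilde f\in L^{3/2}$. Write $\widetilde f=f^{(1)}+f^{(2)}$ with $f^{(1)}$ bounded and $\|f^{(2)}\|_{3/2}\le\epsilon$. The inequalities of Hölder and Young give
$$\Omega(\delta)\le K_\epsilon\delta^2+K\|\mathbf 1_{[-\delta,\delta]}*f^{(2)}\|_6^2\,\|\widetilde f\|_{3/2}\le K_\epsilon\delta^2+K\epsilon^2\delta.$$
So (A5) is again $o(n^{-1/2})$.

*Boundary case.* For $x=y-h(l)>0$ we have $\widetilde f(y)\le K(1+x^{\gamma-1})$ and $G(y)\le Kx^\gamma$. Distinguishing $\delta\le x/2$ from $\delta>x/2$, we get
$$\mathsf P(|\eta-y|\le\delta)\le K\delta(1+x^{\gamma-1})\le K\delta\,G(y)^{1-1/\gamma}.$$
Also $g(u)\le Ku^{1-1/\gamma}$. Hence (A6) gives
$$\Omega(\delta)\le K\delta^2\Big\{\int_\tau^{1/2}u^{-2/\gamma}du+\int_{1/2}^{1-\tau'}\Lambda'^2g\Big\}\le K\delta^2\{\tau^{1-2/\gamma}+o(1/\tau')\}.$$
Take $\tau=Lu_n$ and $\tau'=u_n/L$. Then (A5) is at most $Ku_nL^{1-2/\gamma}+o(u_n)\le Ku_n/L+o(u_n)$. Removing the upper truncation gives the display in (ii). Removing both truncations with $L=1$ gives $D_{jn}=O_P(u_n)$. ∎

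Theorem 3 follows from Lemma 3(i) and Theorem 1. ∎

### A.4 Proof of Theorem 4

By Lemma 3, $D_n=O_P(u_n)$, and $D_{jn}=o_P(u_n)$ for $j\notin\mathcal B$. By Theorem 1 it suffices to show that
$$\frac1{nu_n}\sum_iQ(V_i,\widehat V_i)=b(Z_n)+o_P(1). \tag{A7}$$
Let $\chi_L:(0,\infty)^{2d}\to[0,1]$ be continuous, compactly supported and equal to one on $[1/L,L]^{2d}$. Let $b_L$ be defined like $b$, with $\chi_LQ_\infty$ in place of $Q_\infty$.

*Step 1: indices outside a large box are negligible.* We claim that
$$\frac1{nu_n}\sum_i\Delta_{ji}^2\,\mathbf 1\big\{(U_i,\widehat U_i)/u_n\notin[1/L,L]^{2d}\big\} \tag{A8}$$
tends to zero in probability as $n\to\infty$ and then $L\to\infty$. Only $j\in\mathcal B$ needs an argument.

Fix $L_1\ge2$. Let $\Delta_{ji}^*$ be the truncated difference in Lemma 3(ii) at level $L_1u_n$, and put $p_i=\min\{U_{ji},\widehat U_{ji}\}$. For large $n$, (T) gives $1/2\le u\Lambda'(u)\le2$ on $(0,L_1^2u_n]$. If $(U_{ji},\widehat U_{ji})/u_n\notin[1/L_1,L_1^2]^2$, then
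$$|\Delta_{ji}|\le9|\Delta_{ji}^*|+2\log_+\frac{u_n}{L_1p_i}+6\log L_1\cdot\mathbf 1\{p_i<u_n/L_1\}.$$
Indeed, if the larger coordinate exceeds $L_1^2u_n$, then either $p_i\ge L_1u_n$ and $\Delta_{ji}=\Delta^*_{ji}$, or $|\Delta_{ji}^*|\ge\frac12\log L_1$ and $|\Delta_{ji}|\le|\Delta_{ji}^*|+2\log(L_1u_n/p_i)$. Otherwise $p_i<u_n/L_1$ and $|\Delta_{ji}|\le2\log(L_1^2u_n/p_i)$.

The $U_{ji}$ are uniform and the $\widehat U_{ji}$ run through the grid. With Lemma 3(ii), the contribution of these indices to (A8) is therefore bounded on $E_n$ by a variable whose mean is asymptotically at most $K(\log L_1)^2/L_1$.

The other indices have $|\Delta_{ji}|\le6\log L_1$, so it suffices to count them. The expected number with $U_i/u_n\notin[1/L_2,L_2]^d$, divided by $nu_n$, is asymptotically at most
$$\nu\{u:u_j\in[1/L_1,L_1^2],\ u\notin[1/L_2,L_2]^d\}.$$
Here we used that the margins of $\nu$ are Lebesgue measure. This quantity tends to zero as $L_2\to\infty$. Every remaining index counted in (A8) has $|\Delta_{ki}|\ge\frac12\log(L/L_2)$ for some $k$. There are at most $4nD_n/\log^2(L/L_2)$ such indices. Choosing $L_1$, $L_2$ and $L$ large, in this order, proves the claim.

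*Step 2: indices inside the box.* By (T) and the Lipschitz conditions in C2,
$$Q(\Lambda(tu),\Lambda(t\widehat u))\to Q_\infty(u,\widehat u)\qquad(t\downarrow0)$$
locally uniformly, and $\|Q_\infty(u,\widehat u)\|\le K\|\log\widehat u-\log u\|^2$.

Only $O_P(nu_n)$ indices have $U_i/u_n$ in a given compact subset of $(0,\infty)^d$. For every $\epsilon>0$, all but $o_P(nu_n)$ of them satisfy
$$\|\widehat U_i/u_n-H(U_i/u_n,W_i,Z_n)\|\le\epsilon.$$
For coordinates in $\mathcal B$ this is Lemma 5. For the others it follows from $D_{jn}=o_P(u_n)$. The function $\chi_LQ_\infty$ is bounded and uniformly continuous, so Lemma 4 yields
$$\frac1{nu_n}\sum_i\chi_L(U_i/u_n,\widehat U_i/u_n)\,Q(V_i,\widehat V_i)=b_L(Z_n)+o_P(1).$$

*Step 3: removing the cutoff from $b_L$.* By (ms) and (W), $\mathsf E\|W\|^2<\infty$. Let $\|z\|\le N$ and $j\in\mathcal B$. Put $\varrho=H_j/u_j$ and $\bar w=K(1+\|w\|)$. Since $|(1+x)_+^\gamma-1|\le|x|$, we have $|\varrho-1|\le\bar wu_j^{-1/\gamma}$. Also
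$$\varrho\ge q_z(w):=\mathsf P(z_j^\top W_j\ge z_j^\top w_j).$$
Therefore
$$\log^2\varrho\le K\log^2(1+\bar wu_j^{-1/\gamma})+\mathbf 1\{u_j<(2\bar w)^\gamma\}\log^2q_z(w).$$
The first term does not depend on $z$ and is $\nu\otimes P_W$-integrable. The second is supported on a fixed set of finite measure. It is bounded in $L^2(\nu\otimes P_W)$ uniformly in $z$, by the Cauchy–Schwarz inequality and $\mathsf P(q_z(W)\le x)\le x$.

The map $H$ is continuous, and positive almost everywhere. Vitali's theorem now shows that $b$ is finite and continuous and that $b_L\to b$ locally uniformly. With Steps 1 and 2 this proves (A7).

Finally, $H(t^\gamma u,w,tz)=t^\gamma H(u,w,z)$. By (T), $Q_\infty(tu,t\widehat u)=Q_\infty(u,\widehat u)$ and $\nu(t\,\cdot)=t\nu(\cdot)$. Hence $b(tz)=t^\gamma b(z)$. ∎

## Appendix B. Some results on ranks near a boundary

Assumptions (ms) and (W) are in force.

**Lemma 4.** *Let (T) hold. Let $\chi(u,w,z)$ be bounded and continuous, and vanish for $u$ outside a compact subset of $(0,\infty)^d$. Then, in probability and uniformly in $\|z\|\le N$,*
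$$\frac1{nu_n}\sum_i\chi(U_i/u_n,W_i,z)\to\iint\chi(u,w,z)\,\nu(du)\,P_W(dw).$$
*Without (T), the same holds for a single coordinate $U_{ji}$, with Lebesgue measure on $[0,\infty)$ in place of $\nu$.*

*Proof.* Fix $z$, and centre each summand at its conditional mean given $\mathcal F_{i-1}$. This gives martingale differences with variance $O(u_n)$, so the normalised centred sum has variance $O(1/(nu_n))=o(1)$.

The conditional means equal $u_n\chi_n(W_i)$. The functions $\chi_n$ are uniformly bounded and converge locally uniformly to $\int\chi(u,\cdot,z)\,\nu(du)$. Now apply (W).

For uniformity in $z$, use equicontinuity on $\{\|w\|\le L\}$. The indices with $\|W_i\|>L$ contribute at most $K/L^2$ in mean, uniformly in $z$. ∎

**Lemma 5.** *Let $j\in\mathcal B$ and $L,\epsilon>0$. The number of indices with*
$$U_{ji}\le Lu_n\quad\text{and}\quad|\widehat U_{ji}/u_n-H_j(U_{ji}/u_n,W_{ji},Z_{jn})|>\epsilon$$
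*is $o_P(nu_n)$.*

*Proof.* Drop $j$ and work on $E_n$. Put $x_i=\sqrt n(\varepsilon_i-l)$ and $\widehat x_i=\sqrt n(\widehat\varepsilon_i-l)$. For bounded $x_i$ we have $U_i/u_n=\lambda x_i^\gamma+o(1)$ uniformly.

Fix $y_0>0$, and call $i$ *near* if $\eta_i\le h(l)+K_0M_i/\sqrt n$. By (A4), for large $K_0$, an index $i>n^{2/5}$ is near whenever one of $x_i$, $\widehat x_i$ and $x_i-Z_n^\top W_i$ is at most $y_0+1$. Given $\mathcal F_{i-1}$, the probability of being near is at most $KM_iu_n$. The Cauchy–Schwarz inequality then gives:

(B1) *A predictable set of indices with expected size at most $\delta^2n$ contains on average at most $K\delta nu_n$ near indices.*

Let $\omega_i=\sup\{\|W_i(t)-W_i\|:\|t-\theta\|\le N/\sqrt n\}$. By (W) and (ms) there are $\epsilon_n\to0$, with $\epsilon_n\ge n^{-1/8}$, such that the expected proportion of indices with $\omega_i>\epsilon_n$ or $M_i>1/\epsilon_n$ tends to zero. Discard the near ones among them, and also the first $n^{2/5}$ indices. By (B1), $o_P(nu_n)$ indices are discarded.

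For any remaining near index, (A4) gives $|e_i(t)-l|\le Kn^{-3/8}$ for $\|t-\theta\|\le N/\sqrt n$. Then (A3) gives $\|e_i'(t)+W_i\|\le\epsilon_n+Kn^{-1/4}$. Since also $\sqrt n\,\zeta_i\le n^{-1/2}$, we obtain uniformly over these indices
$$\widehat x_i=x_i-Z_n^\top W_i+o(1). \tag{B2}$$

Apply Lemma 4 for one coordinate, with indicators bracketed by continuous functions. The indices with $M_i>L'$ are negligible as $L'\to\infty$, by (B1). This gives
$$\frac1{nu_n}\#\{i:x_i-z^\top W_i\le y\}\to\lambda\,\mathsf E\big[(y+z^\top W)_+^\gamma\big]$$
in probability, uniformly in $|y|\le y_0+1$ and $\|z\|\le N$. The limit is continuous in $y$. By (B2), the same approximation holds for $\#\{i:\widehat x_i<y\}$ and $\#\{i:\widehat x_i\le y\}$, with $z=Z_n$ and $|y|\le y_0$.

At $y=\widehat x_i$ these two counts bracket the rank of $\widehat\varepsilon_i$. If $U_i\le Lu_n$ and $M_i\le L'$, then $|\widehat x_i|\le y_0$ for a large enough $y_0$. For such an index, if not discarded,
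$$\widehat U_i/u_n=\lambda\,\mathsf E\big[\{x_i+z^\top(W-w)\}_+^\gamma\big]\Big|_{z=Z_n,\,w=W_i}+o_P(1)=H(U_i/u_n,W_i,Z_n)+o_P(1),$$
uniformly. Let $L'\to\infty$ and use (B1) once more. ∎

## Appendix C. Further auxiliary results

### C.1 Proof of Proposition 1

Write $\partial_j=\partial/\partial v_j$. Condition C2 holds whenever $\partial_j\log c$, $\varphi^{(j)}$ and $\partial_k\varphi^{(j)}$ are all bounded. Indeed, $c$ is the conditional density of the other coordinates of $U$ given $V_j$. It is then Lipschitz in $v_j$ in total variation, so $k_j$ is Lipschitz. Hoeffding's lemma gives the exponential bound.

In each family below, $\partial\psi/\partial a^\top$ grows at most polynomially in the $|\operatorname{logit}u_j|$, locally uniformly in $a$. With the usual likelihood identities this gives C1.

*Frank, Plackett, Ali–Mikhail–Haq.* Here $\log c$ is smooth on the closed unit square, jointly with $a$.

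*Gaussian.* The function $\varphi$ is quadratic and $V$ is normal. So $k_j$ is linear, and $\xi_j$ is normal and independent of $V_j$. For $d=2$,
$$\varphi(v)=\frac{\alpha}{1-\alpha^2}+\frac{(1+\alpha^2)v_1v_2-\alpha(v_1^2+v_2^2)}{(1-\alpha^2)^2},\qquad k_j(v)=-\frac{\alpha v}{1-\alpha^2},\qquad I=\frac{1+\alpha^2}{(1-\alpha^2)^2}.$$
This gives (5).

*Student.* Put $x_j=\sinh v_j$, so that $\partial_j=(1+x_j^2)^{1/2}\partial/\partial x_j$. With correlation matrix $\Sigma$, up to a constant,
$$\log c=-\tfrac{\nu_0+d}2\log(\nu_0+x^\top\Sigma^{-1}x)+\tfrac{\nu_0+1}2\sum_j\log(\nu_0+x_j^2).$$
So $\partial_j\log c$ is bounded. Each component of the score is a constant plus $x^\top Bx/(\nu_0+x^\top\Sigma^{-1}x)$ for some matrix $B$. Its derivatives of order $k$ in $x$ are $O((1+\|x\|)^{-k})$, as required.

*Clayton.* Put $y_j=-\alpha v_j\ge0$, $S=\sum_je^{y_j}-d+1$ and $p_j=e^{y_j}/S$. Then
$$\partial_j\log c=-(1+\alpha)+(d\alpha+1)p_j,\qquad\partial_kp_j=-\alpha p_j(\mathbf 1\{j=k\}-p_k).$$
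With $y^*=\max_jy_j$,
$$\alpha\,\partial_\alpha p_j=p_j\Big\{(y_j-y^*)+\sum_k(y^*-y_k)p_k-(d-1)y^*/S\Big\}.$$
This is bounded, because $S\ge e^{y^*}$ and $p_k\le e^{y_k-y^*}$. Differentiating the first two identities in $\alpha$ shows that $\varphi^{(j)}$ and $\partial_k\varphi^{(j)}$ are bounded.

*Gumbel.* Put
$$x_j=-\log u_j,\quad A=(x_1^\alpha+x_2^\alpha)^{1/\alpha},\quad p_j=(x_j/A)^\alpha,\quad\beta_j=\frac{1-u_j}{x_j},\quad r=\frac{A}{A+\alpha-1}.$$
Then
$$\partial_j\log c=-(1-u_j)(1-p_j^{1-1/\alpha})-\beta_j\{\alpha-1+p_j(1-2\alpha+r)\}.$$
Consider polynomials in $u_j$, $\beta_j$, $r$ and the terms $p_j^t(\log p_j)^m$, with $t>0$ and integer $m\ge0$, whose coefficients and exponents $t$ are smooth in $\alpha$. They are bounded. They are also closed under $\partial_k$ and $\partial_\alpha$, since $\partial_ju_j=u_j(1-u_j)$, $\partial_j\beta_j=\beta_j(\beta_j-u_j)$, and
$$\partial_k\log p_j=-\alpha\beta_k(\mathbf 1\{j=k\}-p_k),\qquad\partial_kr=-\beta_kp_kr(1-r),$$
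$$\partial_\alpha\log p_j=\frac1\alpha\Big(\log p_j-\sum_kp_k\log p_k\Big),\qquad\partial_\alpha r=r(1-r)\Big(\frac1{\alpha^2}\sum_kp_k\log p_k-\frac1{\alpha-1}\Big).$$
So all required derivatives are bounded. The survival version follows by reflection.

*Assumption (T).* Let $d=2$. The limit of $C(tu)/t$ is $(u_1^{-\alpha}+u_2^{-\alpha})^{-1/\alpha}$ for Clayton, and $u_1+u_2-(u_1^\alpha+u_2^\alpha)^{1/\alpha}$ for survival Gumbel. Both measures have Lebesgue margins.

Put $\kappa=1/\alpha$ for Clayton and $\kappa=-1/\alpha$ for survival Gumbel, and let $\pi(x)=e^x/(1+e^x)$. The formulas above give $J_1(y)=J(\alpha(y_1-y_2))$, and symmetrically for $J_2$, where
$$J(x)=1-2\pi(x)-(2+\kappa)\,x\,\pi'(x).$$
Let $X_\kappa$ have survival function $(1+e^x)^{-1-\kappa}$. Under $\nu$, given $u_1$, the variable $\alpha\log(u_1/u_2)$ is distributed as $X_\kappa$ for Clayton and as $-X_\kappa$ for survival Gumbel. Differentiating $C$ shows that these are also the limits of the conditional laws of $\alpha\log(U_1/U_2)$ given $U_1=t\downarrow0$. Since $\varphi^{(1)}$ is bounded and converges locally uniformly, $k_1(\Lambda(t))$ converges. By symmetry, so does $k_2(\Lambda(t))$. ∎

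### C.2 The sign of the bias

Put $\bar J=\mathsf EJ(X_\kappa)$ and
$$R(s)=\int_0^s\{\mathsf EJ(X_\kappa+\alpha r)-\bar J\}\,dr.$$
Suppose that $1\in\mathcal B$, and that $2\notin\mathcal B$ or $z_2=0$. Integrating out $u_2$, and using that $J$ is odd, we get
$$b(z)=\mathsf E\int_0^\infty R\Big(\pm\log\frac{H_1(u,W_1,z_1)}u\Big)du, \tag{C1}$$
with the plus sign for Clayton and the minus sign for survival Gumbel.

**Lemma 6.** *If $-1<\kappa\le2$ and $\kappa\ne0$, then $R(s)<0$ for all $s\ne0$. If $\kappa>2$, then $R(s)\to\infty$ as $s\to-\infty$.*

*Proof.* The variable $\pi(X_\kappa)$ has the $\mathrm{Beta}(1,1+\kappa)$ law. With $\mathsf d$ denoting the digamma function, this gives
$$\bar J=\frac\kappa{2+\kappa}+\frac{1+\kappa}{3+\kappa}\{\mathsf d(2+\kappa)-\mathsf d(2)\}.$$
For $\kappa>0$ this is positive and increasing, and it equals $1$ at $\kappa=2$. For $-1<\kappa<0$ it lies in $(-1,0)$, because $0<\mathsf d(2)-\mathsf d(2+\kappa)<1$. So $|\bar J|\le1$ exactly when $\kappa\le2$.

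For $y>0$,
$$J(-2y)=\tanh y+(1+\kappa/2)\,y\,\operatorname{sech}^2y.$$
Its derivative in $y$ is $\operatorname{sech}^2y\,\{1+(1+\kappa/2)(1-2y\tanh y)\}$, which changes sign once. Thus $J(-2y)$ rises from $0$ to a maximum and then decreases to $1$. If $|\bar J|\le1$, it follows from the oddness of $J$ that $J-\bar J$ is positive to the left of a single point $x^*$ and negative to its right.

We now use the usual sign-change argument (Karlin, 1968). The density $p$ of $X_\kappa$ is strictly log-concave. So for $t>0$ the ratio $p(x-t)/p(x)$ is strictly increasing in $x$, and
$$\mathsf EJ(X_\kappa+t)-\bar J=\int\{J(x)-\bar J\}\Big\{\frac{p(x-t)}{p(x)}-\frac{p(x^*-t)}{p(x^*)}\Big\}p(x)\,dx<0.$$
The inequality is reversed for $t<0$. Hence $R(s)<0$ for $s\ne0$.

If $\kappa>2$, then $\bar J>1=J(-\infty)$, so $R(s)\sim(\bar J-1)|s|$ as $s\to-\infty$. ∎

### C.3 Proofs of Corollary 1 and Remark 3

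Sufficiency in both parts of the corollary is Theorem 3. For necessity, assume without loss of generality that $1\in\mathcal B$. For almost every $z_1$, the variable $z_1^\top W_1$ is not almost surely constant. For such $z_1$ we have $H_1(0+,w,z_1)>0$ for $w$ in a set of positive probability. Hence $H_1(u,w,z_1)>u$ on a set of positive measure.

*Part (i).* By (C1) and Lemma 6, $b(z)<0$ for such $z_1$, provided that $2\notin\mathcal B$ or $z_2=0$. As $b$ is continuous, it is negative on a nonempty open set. The limit of $Z_n$ has a positive density, so Theorem 4 shows that (2) fails.

*Part (ii).* Here $\gamma<1$, since a boundary of order one is regular on the Gaussian scale. Let $\chi_m$ be continuous functions with compact support in $\{0<u<\widehat u\}$ that increase to the indicator of this set. Lemmas 4 and 5 give
$$\frac1{nu_n}\sum_i\chi_m\Big(\frac{U_{1i}}{u_n},\frac{\widehat U_{1i}}{u_n}\Big)=\iint\chi_m\big(u,H_1(u,w,Z_{1n})\big)\,du\,P_W(dw)+o_P(1).$$
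The right-hand side converges in distribution. Its limit is positive with a probability that tends to one as $m\to\infty$.

Since $\Lambda=\Phi^{-1}$, every index counted on the left has $\Delta_{1i}^2\ge1/(K_m\log n)$. As $\sqrt n\,u_n/\log n\to\infty$, we conclude that $\sqrt nD_{1n}\to\infty$ in probability. Lemma 3 gives $D_{1n}=o_P(1)$ and $D_{2n}=o_P(n^{-1/2})$. By (4), (5) and the Cauchy–Schwarz inequality,
$$\widehat\alpha_n-\widetilde\alpha_n=-\tfrac\alpha2D_{1n}\{1+o_P(1)\},$$
which proves the claim.

*Remark 3.* Take a Clayton copula with $\alpha<1/2$, so that $\kappa>2$. Let $\gamma=1$, $\mathcal B=\{1\}$, $\lambda_1z_1=1$ and $W_1\sim\mathrm{Bernoulli}(p)$. For $w=0$ the ratio $H_1/u$ equals $1+p/u$. For $w=1$ it equals $p$ when $u<1$, and $1-(1-p)/u$ when $u\ge1$. Since $|R(s)|\le Ks^2$, (C1) gives
$$b(z)=pR(\log p)+O(p)\qquad(p\to0).$$
By Lemma 6 this is positive for small $p$. ∎

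## References

Chan, N.-H., Chen, J., Chen, X., Fan, Y. and Peng, L. (2009). Statistical inference for multivariate residual copula of GARCH models. *Statist. Sinica* 19, 53–70.

Chen, X. and Fan, Y. (2006). Estimation and model selection of semiparametric copula-based multivariate dynamic models under copula misspecification. *J. Econometrics* 135, 125–154.

Chen, X., Huang, Z. and Yi, Y. (2021). Efficient estimation of multivariate semi-nonparametric GARCH filtered copula models. *J. Econometrics* 222, 484–501.

Chernozhukov, V., Chetverikov, D., Demirer, M., Duflo, E., Hansen, C., Newey, W. and Robins, J. (2018). Double/debiased machine learning for treatment and structural parameters. *Econom. J.* 21, C1–C68.

Chernozhukov, V., Fernández-Val, I. and Galichon, A. (2009). Improving point and interval estimators of monotone functions by rearrangement. *Biometrika* 96, 559–575.

Côté, M.-P., Genest, C. and Omelka, M. (2019). Rank-based inference tools for copula regression, with property and casualty insurance applications. *Insurance Math. Econom.* 89, 1–15.

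Genest, C., Ghoudi, K. and Rivest, L.-P. (1995). A semiparametric estimation procedure of dependence parameters in multivariate families of distributions. *Biometrika* 82, 543–552.

Gijbels, I., Omelka, M. and Veraverbeke, N. (2015). Estimation of a copula when a covariate affects only marginal distributions. *Scand. J. Stat.* 42, 1109–1126.

Hoff, P. D., Niu, X. and Wellner, J. A. (2014). Information bounds for Gaussian copulas. *Bernoulli* 20, 604–622.

Karlin, S. (1968). *Total Positivity*. Stanford University Press.

Neumeyer, N. and Omelka, M. (2023). Generalized Hadamard differentiability of the copula mapping and its applications. arXiv:2303.16260.

Neumeyer, N., Omelka, M. and Hudecová, Š. (2019). A copula approach for dependence modeling in multivariate nonparametric time series. *J. Multivariate Anal.* 171, 139–162.

Omelka, M., Hudecová, Š. and Neumeyer, N. (2019). Maximum pseudo-likelihood estimation based on estimated residuals in copula semiparametric models. arXiv:1903.04221.

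Shah, R. D. and Peters, J. (2020). The hardness of conditional independence testing and the generalised covariance measure. *Ann. Statist.* 48, 1514–1538.

Zhao, Y., Gijbels, I. and Van Keilegom, I. (2020). Inference for semiparametric Gaussian copula model adjusted for linear regression using residual ranks. *Bernoulli* 26, 2815–2846.

Zhao, Y., Gijbels, I. and Van Keilegom, I. (2022). Parametric copula adjusted for non- and semiparametric regression. *Ann. Statist.* 50, 754–780.
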